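# Sharp thresholds for learning from one sample under hard constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the parameters of a Markov random field with hard constraints can be estimated from a single sample. For weighted $k$-SAT with parameter $|\beta|\le B$, we prove that the threshold in the maximum degree is $(1+e^{-B})^k e^{\Theta(\sqrt k)}$. This disproves the threshold $(1+e^{-B})^{k/2}$ conjectured by Galanis, Goldberg and Zhang. For $B\le k^{-1/2}$ the threshold is $(2/e+o(1))2^k/k$, asymptotically the satisfiability threshold. The proof rests on a criterion for arbitrary local constraints that does not involve degrees and is tight up to a constant factor. We also find the minimax rate for the hard-core model at every average degree. Finally, we characterize the constraint graphs for which one sample suffices under all edge weights and on all graphs of bounded degree.

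## 1. Introduction

### 1.1 The problem

Let $A=\{0,\dots,q-1\}$ with $q\ge2$. For $\beta\in\mathbb R^A$ with $\beta_0=0$, let $\mu_\beta(a)\propto e^{\beta_a}$. We use the same symbol for the product measure on $A^n$.

A set $\Omega\subseteq A^n$ is *$k$-local* if it is the nonempty solution set of a family of constraints, each involving at most $k$ sites. We are given the constraints, a bound $B>0$ with $\|\beta\|_\infty\le B$, and one sample from
$$P_\beta=\mu_\beta(\,\cdot\mid\Omega).$$
The task is to estimate $\beta$. When $q=2$ we identify $\beta$ with $\beta_1$, and the value $1$ with "true". All logarithms are natural.

A *$(k,d)$-formula* is a CNF formula in which every clause has exactly $k$ distinct variables and every variable occurs in at most $d$ clauses. Let $d^*(k,B)$ be the largest $d$ for which some estimator converges in probability to $\beta$ as $n\to\infty$, uniformly over $|\beta|\le B$ and over satisfiable $(k,d)$-formulas on $n$ variables. No computational restriction is placed on the estimator.

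### 1.2 Previous results

Bhattacharya and Ramanan [BR] initiated this subject, building on work of Besag [Be] and Chatterjee [Ch]. They proved that the maximum pseudo-likelihood estimator (MPLE) is $\sqrt n$-consistent for the hard-core model on graphs of bounded average degree. They also studied general $H$-colorings.

Galanis, Kalavasis and Kandiros [GKK] corrected the sufficient condition of [BR] for $H$-colorings. On graphs of maximum degree $\Delta$, they proved $\sqrt n$-consistency when $H$ has an unconstrained color, and for proper colorings exactly when $q\ge\Delta+2$. They also showed that $d^*$ is at least roughly $(1+e^{-B})^{k/6.45}$.

The best previous bounds on $d^*$ are due to Galanis, Goldberg and Zhang [GGZ].

* Learning is possible if $d\le (1+e^{-B})^{k/2}/(e^3\sqrt k)$.
* For even $k\geq4$, it is impossible if $|\beta|>1$ and $d\ge k^3\big(1+\frac{e}{e^{|\beta|}-e}\big)^{k/2}$. It is also impossible if $|\beta|\ge k\log2$ and $d\ge k^2/2$.

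For $B\le1$, the best upper bound was $O(2^k/k)$, which comes from uniquely satisfiable formulas [MP]. By analogy with the threshold for approximate sampling, [GGZ] conjectured that the true threshold has order $(1+e^{-B})^{k/2}$.

### 1.3 New results

**Theorem 1 (the $k$-SAT threshold).** Let $k\ge3$ and $B>0$.

(a) $d^*(k,B)\ge\max\{k-1,\ \lfloor(1+e^{-B})^k/(ek)\rfloor\}$.

(b) For each fixed $B$ there are $c,C>0$ such that, for all large $k$,
$$(1+e^{-B})^k e^{c\sqrt k}\ \le\ d^*(k,B)\ \le\ (1+e^{-B})^k e^{C\sqrt k}.$$

(c) Uniformly over $0<B\le k^{-1/2}$, we have $d^*(k,B)=\big(\frac2e+O(k^{-1/2})\big)\frac{2^k}{k}$.

(d) If $(1+e^{-B})^{k-1}<2$, then $d^*(k,B)=k-1$.

All the lower bounds are attained by the MPLE, in linear time and with mean squared error $O_{k,B}(1/n)$.

Thus the threshold is roughly the square of the conjectured one. For fixed $B$, it exceeds the local lemma bound in (a) by a factor $e^{\Theta(\sqrt k)}$, and it is exponentially smaller than the satisfiability threshold. Part (d) applies once $B\ge\log k+1$.

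The positive results come from a general theorem. Call a site $v$ *free* in $\sigma\in\Omega$ if all $q$ recolorings of $v$ remain in $\Omega$. Let $F$ be the number of free sites and $F_a$ the number of free sites of color $a$. Put $N=n-F$, and define
$$\hat\mu(a)=F_a/F,\qquad \hat\beta_a=\log(F_a/F_0)\ \text{ truncated to }[-B,B].$$
In the cases $0/0$, set $\hat\mu(a)=1/q$ and $\hat\beta_a=0$ respectively. For $q=2$ the pseudo-likelihood is $\prod_{v\text{ free}}\mu_\beta(\sigma_v)$, so $\hat\beta$ is the MPLE. Since $\mu_\beta$ is bounded below and $\hat\beta$ is bounded, $\|\hat\beta-\beta\|\le C_{q,B}\|\hat\mu-\mu_\beta\|$. It therefore suffices to analyze $\hat\mu$. Put
$$D=-\log\mu_\beta(\Omega),\qquad \gamma=-\log\big(1-\min_a\mu_\beta(a)\big).$$

**Theorem 2 (a criterion without degrees).** Let $\Omega$ be $k$-local and let $a\in A$.

(a) We always have
$$\mathbb E\,(F_a-\mu_\beta(a)F)^2\le\tfrac14\mathbb EF+(k-1)\mathbb EN\le kn.$$

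(b) If $D\le\gamma n/(2k)$, then
$$\mathbb E\,(\hat\mu(a)-\mu_\beta(a))^2\le\frac4n+\frac{16k^2D}{\gamma n^2}+e^{-\gamma n/(4k)}=O\Big(\frac{k}{\gamma n}\Big).$$

(c) Conversely, fix $q$ and $\beta$, and let $k$ be large. For infinitely many $n$ there is a $k$-local set with $D\le5n/k$ on which $P_{\beta'}$ does not depend on $\beta'$.

For $k$-SAT, the earlier bound in place of (a) was $kdn$ [GKK]. Removing the degree also gives the optimal rate in the main example of [BR]. In the hard-core model, $q=2$ and $\Omega$ is the family of independent sets of a graph.

**Theorem 3 (hard-core model).** Let $d\ge1$ be an integer, possibly depending on $n$. On every $n$-vertex graph of average degree at most $d$, the MPLE has mean squared error at most $C_B\,d^2/n$. If $d+1$ divides $n$, every estimator has worst-case mean squared error at least $c_B\min\{1,d^2/n\}$ on this class.

Our last result asks which *types* of pairwise constraint always allow estimation. Let $H$ be a graph on $A$, with loops allowed and no isolated vertices. Let $w$ be a symmetric function that is positive on the edges of $H$ and zero elsewhere. The weighted $H$-coloring model on a graph $G$ is
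$$P_\beta(\sigma)\propto\prod_{v\in V(G)}e^{\beta_{\sigma_v}}\prod_{uv\in E(G)}w(\sigma_u,\sigma_v),$$
with $G$ and $w$ known. The model of [BR] is the unweighted case, where $w=1$ on edges.

Write $\Gamma(a)$ for the neighborhood of $a$; it contains $a$ if $a$ has a loop. If $\Gamma(a)\subseteq\Gamma(b)$ with $a\ne b$, a *fold* deletes $a$ and maps it to $b$. A graph is *dismantlable* if folds reduce it to one looped vertex. Call $H$ *flexible* if it is dismantlable and every $\Gamma(a)$ contains a looped vertex.

**Theorem 4 (dichotomy).**

(a) Suppose $H$ is flexible. For all $w,\Delta,B$ there is $C$ such that the MPLE has mean squared error at most $C/n$ on every $n$-vertex graph of maximum degree at most $\Delta$. This remains true under any feasible prescription of the colors of at most $n/C$ vertices.

(b) Suppose $H$ is not flexible. There are $w$, parameters $\beta\ne\beta'$, and arbitrarily large graphs of bounded degree on which $\|P_\beta-P_{\beta'}\|_{TV}\le e^{-\Omega(n)}$. The same holds in the unweighted model if at most $2^q$ vertices may have prescribed colors.

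Every $H$ with an unconstrained color is flexible. So is a path of any length with a loop at each vertex, which gives the model of bounded Lipschitz functions.

### 1.4 Ideas and credit

The $\sqrt k$ in Theorem 1 comes from balancing two costs. By Theorem 2, making the color counts constant costs $\Theta(1/k)$ per variable in $D$. With degree $(1+e^{-B})^ke^t$, a formula can shift the density of true variables by about $t/k$, which costs about $t^2/k^2$ per variable. A phase with constant counts can dominate only when the second cost exceeds the first.

Lemma 6 is a weighted form of the satisfiability coding lemma of Paturi, Pudlák and Zane [PPZ]. Lemma 7 adapts the distinctness test from the recent depth-three circuits for Majority of Lecomte and Ramakrishnan [LR]. A cyclic implication gadget, and random clauses that force many false variables, appear in [GGZ]. Their dominant phase is a single assignment, whereas ours has almost full entropy. The biased measure in §3.3 follows Gebauer, Szabó and Tardos [GST]. The folding arguments in §6 follow Brightwell and Winkler [BW].

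## 2. Proof of Theorem 2

Write $\mu=\mu_\beta$, and write $\mu(\varphi)$ for the $\mu$-mean of $\varphi$. The symbol $\mathbb E$ refers to $P_\beta$.

**Lemma 5.** Let $\varphi:A\to[-1,1]$ satisfy $\mu(\varphi)=0$, and let $S=\sum_{v\text{ free}}\varphi(\sigma_v)$. Then
$$\mathbb ES^2\le\mu(\varphi^2)\,\mathbb EF+(k-1)\,\mathbb EN .$$

*Proof.* Let $g_v=\varphi(\sigma_v)\mathbf 1\{v\text{ is free}\}$. Whether $v$ is free depends only on the other sites. If it is free, its conditional law is $\mu$. Hence $\sum_v\mathbb Eg_v^2=\mu(\varphi^2)\mathbb EF$.

For $u\ne v$, let $U_{uv}$ be the event that $v$ is not free but becomes free after some valid recoloring of $u$. We claim that
$$\mathbb E\,g_ug_v\le P_\beta(U_{uv}).\tag{1}$$

Condition on all sites other than $u$ and $v$. Let $R\subseteq A^2$ be the set of allowed values of $(\sigma_u,\sigma_v)$, and put
$$X=\{x:\{x\}\times A\subseteq R\},\qquad Y=\{y:A\times\{y\}\subseteq R\}.$$
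Then $v$ is free exactly when $\sigma_u\in X$, and $u$ is free exactly when $\sigma_v\in Y$. The conditional mean of $g_ug_v$ is therefore
$$\mu(\varphi\mathbf 1_X)\,\mu(\varphi\mathbf 1_Y)/\mu(R).$$

If $X$ is empty, this is zero. Otherwise, since $\mu(\varphi\mathbf 1_X)=-\mu(\varphi\mathbf 1_{X^c})$, it is at most $\mu(X^c)\mu(Y)/\mu(R)$. Because $X^c\times Y\subseteq R$, this ratio is the conditional probability of $X^c\times Y$. On that event $v$ is not free, and recoloring $u$ into $X$ makes it free. This proves (1).

Now fix $\sigma$ and a non-free site $v$. Some recoloring of $v$ violates some constraint. If $U_{uv}$ holds, then $u$ must occur in that constraint, which leaves at most $k-1$ choices of $u$. Thus $\sum_{u\ne v}\mathbf 1_{U_{uv}}\le(k-1)N$, where the sum is over ordered pairs. Summing (1) completes the proof. ∎

**Lemma 6.** $\mathbb E\,e^{\gamma N/k}\le e^D$.

*Proof.* Choose a uniformly random ordering $\pi$ of the sites and color them in that order. At site $v$, exclude each color that would violate a constraint whose last site is $v$. Draw the color of $v$ from $\mu$ conditioned on the remaining colors, and abort if none remains.

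Fix $\sigma\in\Omega$. Let $N_\pi(\sigma)$ be the number of steps at which some color is excluded in the run that produces $\sigma$. At such a step, the remaining colors have mass at most $e^{-\gamma}$. Given $\pi$, the output is therefore $\sigma$ with probability at least $\mu(\sigma)e^{\gamma N_\pi(\sigma)}$.

For each non-free site $v$ of $\sigma$, fix a constraint that is violated by some recoloring of $v$. The site $v$ comes last in this constraint with probability at least $1/k$. So the average of $N_\pi(\sigma)$ over $\pi$ is at least $N(\sigma)/k$. By Jensen's inequality,
$$1\ge\sum_{\sigma\in\Omega}\mu(\sigma)e^{\gamma N(\sigma)/k}.$$
Divide by $\mu(\Omega)$. ∎

*Proof of Theorem 2(a) and (b).* Part (a) is Lemma 5 with $\varphi=\mathbf 1_{\{a\}}-\mu(a)$. Under the hypothesis of (b), Lemma 6 gives
$$\mathbb EN\le kD/\gamma,\qquad P_\beta(N\ge3n/4)\le e^{D-3\gamma n/(4k)}\le e^{-\gamma n/(4k)}.$$
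When $N<3n/4$ we have $|\hat\mu(a)-\mu(a)|\le4|S|/n$. Since $\mathbb ES^2\le n/4+k^2D/\gamma$, part (b) follows. ∎

For the converse, we fix all color counts at a bounded cost per block. Fixing the counts in each block separately would lose a logarithmic factor.

**Lemma 7.** Fix $\mu$, and let $\ell$ be large. There are an integer $1\le M\le2(\ell+1)^{q-1}$ and a set $\Sigma_0\subseteq(A^\ell)^M$ with the following properties.

1. $\Sigma_0$ is defined by constraints that each involve one or two of the $M$ blocks.
2. All elements of $\Sigma_0$ have the same color counts.
3. $\mu(\Sigma_0)\ge(4e)^{-M}$.

*Proof.* Partition $A^\ell$ by color counts into at most $(\ell+1)^{q-1}$ classes, and let $\eta=\frac12(\ell+1)^{-(q-1)}$. For large $\ell$, every word has mass at most $(\max_a\mu(a))^\ell\le\eta$. From each class we can therefore greedily cut disjoint *cells* of mass in $[\eta,2\eta)$, until the mass left in the class is below $\eta$.

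Let $M$ be the total number of cells. Their total mass exceeds $1/2$, so $1/4\le M\eta\le1$.

Define $\Sigma_0$ by requiring that each of the $M$ blocks lies in a cell and that no two blocks lie in the same cell. Each cell is then used exactly once, so the total color counts are fixed. Finally,
$$\mu(\Sigma_0)\ge M!\,\eta^M\ge(M\eta/e)^M\ge(4e)^{-M}.\qquad∎$$

*Proof of Theorem 2(c).* Take $\ell=\lfloor k/2\rfloor$, and let $\Omega$ be a Cartesian power of $\Sigma_0$. It is $k$-local, and $D\le n\log(4e)/\ell\le5n/k$ for large $k$. The color counts are constant on $\Omega$, so every $P_{\beta'}$ is uniform on $\Omega$. ∎

## 3. Learning in $k$-SAT

Throughout §3 and §4, put
$$p_\beta=\frac{e^\beta}{1+e^\beta},\qquad p=p_B,\qquad h=\log(1+e^{-B})=\log\frac1p.$$
For $|\beta|\le B$ we have $\gamma\ge h$. By Theorem 2(b), learning is possible whenever
$$D\le hn/(2k)\quad\text{for all }|\beta|\le B.\tag{2}$$

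We use the lopsided local lemma [ES; AS, Ch. 5] in its standard form for CNF formulas. Two clauses *conflict* if they contain opposite literals.

> **Local lemma.** Let $\nu$ be a product measure and let $x\in(0,1)$. Suppose each clause $C$ is violated with $\nu$-probability at most $x(1-x)^{t(C)}$, where $t(C)$ is the number of clauses in conflict with $C$. If there are $m$ clauses, then $\nu(\Omega)\ge(1-x)^m$.

A $(k,d)$-formula has $m\le nd/k$ and $t(C)\le kd-1$. Take $x=1/(kd)$. If every clause is violated with $\nu$-probability at most $1/(ekd)$, we get
$$\nu(\Omega)\ge e^{-2n/k^2}.\tag{3}$$

The measure $\nu$ need not be $\mu_\beta$. Let $\nu_v$ be the $\nu$-probability that $v$ is true. By Cauchy–Schwarz,
$$\nu(\Omega)^2\le\mu_\beta(\Omega)\sum_{\sigma\in\{0,1\}^n}\frac{\nu(\sigma)^2}{\mu_\beta(\sigma)}=\mu_\beta(\Omega)\prod_v\Big(1+\frac{(\nu_v-p_\beta)^2}{p_\beta(1-p_\beta)}\Big).$$
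Hence any product measure satisfying (3) gives
$$D\le\frac{4n}{k^2}+\sum_v\frac{(\nu_v-p_\beta)^2}{p_\beta(1-p_\beta)}.\tag{4}$$

### 3.1 Proof of Theorem 1(a)

A variable is non-free exactly when it supplies the only true literal of some clause. So the estimator can be computed in linear time, and $N\le m\le nd/k$.

If $d\le k-1$, it follows that $F\ge n/k$ for every solution. Theorem 2(a) then bounds the mean squared error of $\hat\mu(1)$ by $k^3/n$.

Now let $d\le e^{kh}/(ek)$. If $kh\ge4$, then (3) applies with $\nu=\mu_\beta$ and gives $D\le2n/k^2$. This implies (2). If $kh<4$, then $d\le\min(2^k,e^4)/(ek)<k$, and the previous case applies. ∎

### 3.2 The lower bound in Theorem 1(b)

Let $a=\frac12\sqrt{hp(1-p)}$ and $\theta=p-a/\sqrt k$. For large $k$ we have $\theta\ge1/2$. Let every $\nu_v$ be the point of $[1-\theta,\theta]$ nearest to $p_\beta$. Then $|\nu_v-p_\beta|\le a/\sqrt k$, and each clause is violated with $\nu$-probability at most $\theta^k$.

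If $d\le\theta^{-k}/(ek)$, then (3) holds. For $k\ge16/h$, (4) gives
$$D\le\frac{4n}{k^2}+\frac{hn}{4k}\le\frac{hn}{2k}.$$
Since $\theta^{-k}\ge e^{kh+a\sqrt k}$, the lower bound holds with $c=a/2$. ∎

### 3.3 The lower bound in Theorem 1(c)

Let $B\le k^{-1/2}$ and $d\le(2^{k+1}/e-2)/k$. Put $x=e2^{-k}$ and $y=-\log(1-x)$. Since $y\le x/(1-x)$, we have $ykd\le2$.

For a literal $z$, let $d_z$ be the number of clauses containing $z$. Define a product measure by
$$\nu(z\text{ is false})=\frac{e^{-yd_{\bar z}}}{e^{-yd_z}+e^{-yd_{\bar z}}}.$$
By the AM–GM inequality, the denominator is at least $2e^{-yd/2}\ge2e^{-1/k}$. A clause $C$ is therefore violated with probability at most
$$e2^{-k}\prod_{z\in C}(1-x)^{d_{\bar z}}\le x(1-x)^{t(C)}.$$
The local lemma gives $\nu(\Omega)\ge e^{-ynd/k}\ge e^{-2n/k^2}$, which is (3).

The logistic function is $\frac14$-Lipschitz. Hence $|\nu_v-\frac12|\le\frac1{2k}$ and $|p_\beta-\frac12|\le\frac1{4\sqrt k}$. By (4), $D\le(\frac14+o(1))n/k$ as $k\to\infty$. Since $h/2\to\frac12\log2>\frac14$, condition (2) holds for large $k$. ∎

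## 4. Impossibility in $k$-SAT

In each case we construct arbitrarily large formulas for which two fixed parameters in $[-B,B]$ give distributions at total variation distance $o(1)$. This rules out consistent estimation.

### 4.1 A switch, and Theorem 1(d)

Let $L\ge3$. For each $i\in\mathbb Z/L$, take a set $S_i$ of $k-1$ variables, called *switches*. Impose the clauses
$$s\ \vee\bigvee_{s'\in S_i}\neg s'\qquad(i\in\mathbb Z/L,\ s\in S_{i+1}).\tag{C1}$$
Each switch occurs in exactly $k$ of them. If $S_i$ is all true, then so is $S_{i+1}$. Every solution is therefore of one of two kinds:

* *on*: all switches are true;
* *off*: every $S_i$ contains a false switch.

For the formula (C1) alone there is exactly one on solution, and
$$P_\beta(\text{off})\le\big((1-p_\beta^{k-1})/p_\beta^{k-1}\big)^L.$$
If $p^{k-1}>1/2$, this tends to $0$ for all $\beta$ near $B$. Hence $d^*<k$. Together with (a), this proves (d). ∎

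### 4.2 The upper bound in Theorem 1(b)

We prove a stronger statement, which also rules out learning from exponentially many samples.

**Proposition 8.** Fix $B>0$ and let $k$ be large. There are $d\le e^{kh+O_B(\sqrt k)}$ and arbitrarily large satisfiable $(k,d)$-formulas with the following property. For some distribution $Q$ that does not depend on $\beta$,
$$\|P_\beta-Q\|_{TV}\le e^{-n/(4k)}\qquad\text{for all }\beta\ge B-\tfrac1{4k}.$$

*Proof.* Write $\mu=\mu_B$, and let $|x|$ be the number of true coordinates of $x$. We attach data variables to the switches. In an on solution their total weight will be fixed. In an off solution their weight will be atypically small.

*Step 1: fixing the weight.* Let $\ell=\lfloor kh/\log4\rfloor$. For large $k$,
$$kh/2\le\ell\le k/2,\qquad 4^\ell\le e^{kh}.$$
Take $M$ and $\Sigma_0$ from Lemma 7. Since $M\ell\le2\ell(\ell+1)\le k^2$, there is a multiple $W$ of $M\ell$ with $k^2\le W\le2k^2$. Let $\Sigma\subseteq\{0,1\}^W$ be the corresponding power of $\Sigma_0$. All its elements have the same weight $m_0$, and
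$$\mu(\Sigma)\ge e^{-3W/\ell}\ge e^{-6W/(kh)}.\tag{5}$$
Write one clause for each forbidden pattern on one block or on two blocks. This defines $\Sigma$ by at most $W^24^\ell$ clauses, each of width $\ell$ or $2\ell$.

*Step 2: the penalty.* Let $b=\sqrt{1+3/h}$ and $\theta=p-b/\sqrt k$. Hoeffding's inequality on $\{0,1\}^W$ gives
$$\mu(|x|<\theta W)\le e^{-2b^2W/k}=e^{-2W/k}\,e^{-6W/(kh)}.\tag{6}$$
Comparing (5) with (6) shows that $m_0\ge\theta W$.

Put $\rho=(\theta-1/k)^k$. A uniformly random $(k-1)$-subset of $[W]$ lies inside a given set of size at least $\theta W$ with probability at least $(\theta-k/W)^{k-1}\ge\rho$. Choose $\lceil W/\rho\rceil$ such subsets independently. The probability that some set of size at least $\theta W$ contains none of them is at most $2^We^{-W}<1$.

So there is a family $\mathcal E$ of at most $\lceil W/\rho\rceil$ subsets of $[W]$, each of size $k-1$, such that every set of size at least $\theta W$ contains a member of $\mathcal E$.

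*Step 3: the formula.* Start with (C1). For each $i$, add a set $X_i$ of $W$ new variables, identified with $[W]$, and two families of clauses.

* (C2) The clauses defining $\Sigma$ on $X_i$, each padded to width $k$ with negations of distinct switches from $S_i$.
* (C3) The clauses $s\vee\bigvee_{x\in E}\neg x$, for all $s\in S_i$ and $E\in\mathcal E$, with $E$ viewed inside $X_i$.

Every clause has exactly $k$ distinct variables. There are $n=L(W+k-1)\le2LW$ variables. Since $1/\rho=e^{kh+O_B(\sqrt k)}$, every degree is at most
$$k+W^24^\ell+k\lceil W/\rho\rceil\le e^{kh+O_B(\sqrt k)}.$$

*Step 4: the on solutions dominate.* If all switches are true, then (C1) and (C3) hold, and (C2) says exactly that the assignment to each $X_i$ lies in $\Sigma$. The on solutions therefore have total $\mu$-mass $(p^{k-1}\mu(\Sigma))^L$. Each of them has weight $L(m_0+k-1)$.

In an off solution every $S_i$ contains a false switch. By (C3), every $X_i$ then has fewer than $\theta W$ true variables. Using (5), (6) and $p^{-(k-1)}\le e^k\le e^{W/k}$, we get
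$$\frac{P_B(\text{off})}{P_B(\text{on})}\le\big(p^{-(k-1)}e^{-2W/k}\big)^L\le e^{-LW/k}\le e^{-n/(2k)}.$$

Off solutions have smaller weight than on solutions, so increasing $\beta$ cannot increase this ratio. Decreasing $\beta$ by at most $1/(4k)$ multiplies it by at most $e^{n/(4k)}$. Hence $P_\beta(\text{off})\le e^{-n/(4k)}$ throughout the stated range.

All on solutions have the same weight, so $P_\beta(\,\cdot\mid\text{on})$ is uniform for every $\beta$. Take $Q$ to be this uniform distribution. ∎

### 4.3 The upper bound in Theorem 1(c)

Let $f(k)$ be the largest $d$ for which every $(k,d)$-formula is satisfiable. Theorem 1.1 of [GST] states that
$$f(k)=\big(2/e+O(k^{-1/2})\big)2^k/k.$$
Uniquely satisfiable formulas exist at nearly the same degree [MP]. The following short argument gives what we need.

Take a minimally unsatisfiable $(k,f(k)+1)$-formula and delete one clause $C$, keeping all the variables. The result has a solution $\tau$. Every solution falsifies $C$, and so agrees with $\tau$ on the variables of $C$.

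List the variables as $v_1,v_2,\dots$, with those of $C$ first. For each $j>k$, add the clause "if $v_{j-k+1},\dots,v_{j-1}$ agree with $\tau$, then so does $v_j$". This adds at most $k$ to each degree and leaves $\tau$ as the only solution. Disjoint copies of the new formula show that $d^*\le f(k)+k$.

This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

**Upper bound.** Let $\lambda=e^\beta$ and $K=e^{2B+8}d$. Then $K^{-1/2}\le\lambda\le K^{1/2}$ and $K\ge2d+1$. If $n<4K$, the claim holds because $\hat\beta$ is bounded. Otherwise put $t=\lfloor n/(4K)\rfloor$, so that $t\ge n/(8K)$.

At least $n/2$ vertices have degree at most $2d$. Choose $t$ pairwise nonadjacent vertices among them, one at a time. There are always at least $n/2-tK\ge n/4$ choices. The partition function is therefore at least
$$\lambda^t(n/4)^t/t!\ge(\lambda K)^t\ge K^{t/2}.$$
On the other hand, the sets of size at most $t/8$ have total weight at most
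$$\sum_{I\subseteq[n]}\lambda^{|I|}K^{2(t/8-|I|)}=K^{t/4}(1+\lambda K^{-2})^n\le K^{t/4}e^{nK^{-3/2}}\le K^{t/4}e^t.$$
Hence the random independent set $I$ satisfies $P_\beta(|I|\le t/8)\le K^{-t/4}e^t\le e^{-t}$.

Every vertex of $I$ is free, so $F\ge|I|$. Theorem 2(a) with $k=2$ now gives
$$\mathbb E(\hat\mu(1)-p_\beta)^2\le\frac{128n}{t^2}+e^{-t}=O(K^2/n).$$

**Lower bound.** Take disjoint cliques of size $r=d+1$. The log-partition function is $\psi(\beta)=\frac nr\log(1+re^\beta)$, and $\psi''\le e^Bn/r^2$ on $[-B,B]$. Thus
$$\mathrm{KL}(P_0\,\|\,P_\delta)\le e^Bn\delta^2/(2r^2)\qquad(0\le\delta\le B).$$
Take $\delta=\min\{B,e^{-B/2}r/\sqrt n\}$. By Pinsker's inequality, $\|P_0-P_\delta\|_{TV}\le1/2$. Under one of these two parameters, any estimator then errs by at least $\delta/2$ with probability at least $1/4$. ∎

## 6. Proof of Theorem 4

Fold $H$ until no fold is possible. Let $r_j$ be the composition of the first $j$ fold maps, with $r_0$ the identity. Applying a fold to one endpoint of an edge gives an edge, and hence so does applying it to both. By induction,
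$$ab\in E(H),\ |i-j|\le1\quad\Longrightarrow\quad r_i(a)\,r_j(b)\in E(H).\tag{7}$$

### 6.1 Flexible graphs

Choose the folds so that $r_{q-1}$ is constant. In this subsection, constants $c_i>0$ depend only on $H,w,\Delta,B$.

*A local modification.* Let $\sigma$ be a valid coloring, $v$ a vertex of $G$, and $z$ a looped color. For a vertex $u$ at distance $t$ from $v$, set
$$\sigma'_u=\begin{cases}z,&t=0,\\ r_{t-1}(z),&1\le t\le q,\\ r_{2q-1-t}(\sigma_u),&q\le t\le2q-1,\\ \sigma_u,&t\ge2q-1.\end{cases}$$
The cases agree where they overlap. By (7), $\sigma'$ is a valid coloring. It differs from $\sigma$ only in the ball of radius $2q-2$ about $v$, and it gives the color $z$ to every neighbor of $v$.

A ball of radius $R$ has at most $(\Delta+1)^R$ vertices. If $C$ is large, we can therefore greedily choose at least $c_1n$ centers that are at distance at least $4q$ from each other and from the prescribed vertices.

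Condition on all colors outside the balls of radius $2q-2$ about these centers. The colorings of the balls are then independent. Each ball has boundedly many valid colorings, with bounded weight ratios. By the modification above, each center has all its neighbors colored $z$ with conditional probability at least $c_2$.

By Hoeffding's inequality, the following event $\mathcal G$ has probability at least $1-qe^{-c_3n}$: for every looped color $z$, at least $c_4n$ centers have all their neighbors colored $z$.

*The estimator.* The MPLE maximizes, over $b_0=0$ and $\|b\|_\infty\le B$, the function
$$\mathcal L(b)=\sum_v\log\pi_v^b(\sigma_v),\qquad \pi_v^b(a)\propto e^{b_a}\prod_{u\sim v}w(a,\sigma_u).$$
The sum is over the vertices whose colors are not prescribed.

The $v$-th term of $\nabla\mathcal L(\beta)$ has norm at most $\sqrt2$. It has mean zero given the colors of all other vertices, and it depends only on $v$ and its neighbors. Terms at distinct nonadjacent vertices are therefore orthogonal, and
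$$\mathbb E\|\nabla\mathcal L(\beta)\|^2\le2(\Delta+1)n.$$

For $x\in\mathbb R^A$ with $x_0=0$, we have $-x^\top\nabla^2\mathcal L(b)\,x=\sum_v\operatorname{Var}_{a\sim\pi_v^b}(x_a)$. If all neighbors of $v$ have the looped color $z$, then $\pi_v^b$ is bounded below on $\Gamma(z)$, which contains $z$. So on $\mathcal G$, for all admissible $b$,
$$-x^\top\nabla^2\mathcal L(b)\,x\ge c_5n\sum_{z\text{ looped}}\ \sum_{a\in\Gamma(z)}(x_a-x_z)^2.$$

For looped $z$, (7) shows that $r_0(z),\dots,r_{q-1}(z)$ is a walk through looped colors, and its endpoint does not depend on $z$. Also, every color has a looped neighbor. The double sum therefore vanishes only when $x$ is constant, that is, when $x=0$. Hence $\mathcal L$ is $c_6n$-strongly concave on $\mathcal G$.

Since $\mathcal L(\hat\beta)\ge\mathcal L(\beta)$, on $\mathcal G$ we obtain $\|\hat\beta-\beta\|\le2\|\nabla\mathcal L(\beta)\|/(c_6n)$. Off $\mathcal G$ the error is bounded. This proves (a). ∎

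### 6.2 Graphs that are not flexible

*Case 1: $H$ is dismantlable, but some color $a$ has no looped neighbor.* Let $G$ be a disjoint union of cliques of size $q+1$. It has a valid coloring because $H$ has a loop.

If a vertex had color $a$, the other $q$ vertices of its clique would have unlooped colors different from $a$. These colors would have to be distinct, which is impossible. So $a$ never occurs, and changing its activity does not change the distribution, for any $w$.

*Case 2: $H$ is not dismantlable.* The folds end in an induced subgraph $J$ and give a homomorphism $r:H\to J$ that fixes $J$. Since $H$ has no isolated vertex, neither does $J$. As $J$ is not a single looped vertex, it has at least two vertices. No fold is possible in $J$, so
$$\Gamma_J(a)\subseteq\Gamma_J(b)\quad\Longrightarrow\quad a=b.\tag{8}$$

For $L\ge3$, let $G$ have vertices $(i,a,j)$, where $i\in\mathbb Z/L$, $a\in V(J)$ and $1\le j\le2^a$. We call $i$ the layer of the vertex and $a$ its type. Join $(i,a,j)$ to $(i+1,b,j')$ whenever $ab\in E(J)$. Each layer has the same number $s<2^q$ of vertices. A vertex of type $a$ has degree
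$$\delta_a=2\sum_{b\in\Gamma_J(a)}2^b.$$
These degrees are positive, and they are distinct by (8). Coloring each vertex by its type is valid.

Call a layer *aligned* in a valid coloring $\sigma$ if $r(\sigma_v)$ equals the type of $v$ throughout that layer. Suppose layer $i$ is aligned, and let $v$ have type $a$ in layer $i+1$. Then $\Gamma_J(r(\sigma_v))\supseteq\Gamma_J(a)$, so $r(\sigma_v)=a$ by (8). Thus either all layers are aligned or none is.

Fix $a_*\in V(J)$, and let $\xi\in\{0,1\}^A$ be the indicator of $r^{-1}(a_*)$. This vector is not constant, so $\beta$ and $\beta'=\beta+\xi$ remain distinct after normalizing their zeroth coordinates. However, $\sum_v\xi_{\sigma_v}$ is constant on aligned colorings. Hence $P_\beta$ and $P_{\beta'}$ agree conditionally on alignment.

If we prescribe the colors in one layer to be the types, every valid coloring is aligned. This proves the claim for the unweighted model.

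To avoid prescribing colors, put $\delta_a=0$ for $a\notin V(J)$. Let $T=1+s\log(eq)$, and choose
$$w(a,b)=e^{2T(\delta_a+\delta_b)}\quad(ab\in E(H)),\qquad \beta_a=-T\delta_a^2,$$
before normalization. Under $\beta$, the weight of a valid coloring is proportional to
$$\prod_v e^{-T(\deg v-\delta_{\sigma_v})^2}.$$

The type coloring has weight $1$. A coloring that is not aligned differs from the type coloring in every layer, so it has weight at most $e^{-TL}$. Passing to $\beta'$ multiplies each weight by a factor in $[1,e^{sL}]$. Under both parameters, alignment therefore fails with probability at most $(eq)^{sL}e^{-TL}=e^{-L}$. Hence $\|P_\beta-P_{\beta'}\|_{TV}\le e^{-L}$, and $L=n/s$. This proves (b). ∎

## 7. What remains open

We have not determined the constant in the $\sqrt k$ term of Theorem 1(b), nor equally precise asymptotics when $B$ grows more slowly than $\log k$. For unweighted $H$-colorings with no prescribed vertices, Theorem 4 shows that flexibility is sufficient. We do not claim that it is necessary in that setting.
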